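\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Mahler measures of Calabi-Yau varieties]{Mahler measures of Calabi-Yau varieties\\ of every dimension and special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we construct a family of polynomials in $n+1$ variables whose zero loci are birational to Calabi-Yau $n$-folds, and we compute their Mahler measures. One member has integer coefficients, and its measure is an explicit rational combination of modular $L$-values, led by a CM form of weight $n+1$. Modulo logarithms, the measures at the CM points of these families span the same space as the Hecke $L$-values of imaginary quadratic fields at non-critical integers. We also express the measure of a Calabi-Yau fivefold through the non-CM newform in $S_6(\Gamma_0(4))$.
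\end{abstract}

\maketitle

\section{Introduction}
The Mahler measure $\m(P)$ of a nonzero Laurent polynomial $P$ in $n$ variables is the mean value
\[
\m(P)=\int_{[0,1]^n}\log|P(e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_n})|\,\d\theta_1\cdots\d\theta_n .
\]
Since the work of Deninger \cite{De97} and Boyd \cite{Boyd}, it has been expected that for suitable $P$ this number is governed by the $L$-function of the variety $P=0$. The best understood examples are Calabi-Yau varieties. Rodriguez Villegas \cite{RV} wrote the measures of several pencils of elliptic curves as lattice sums, which become $L$-values at CM points. Bertin, Rogers and Samart \cite{Bertin,Rogers,Samart} did the same for $K3$ surfaces; see also \cite{BN}. Papanikolas, Rogers and Samart \cite{PRS} reached dimension three. They considered $R_k=\prod_{i=1}^4(x_i+x_i^{-1})-k$ and proved that
\begin{equation}\label{E:PRS}
\m(R_{16})=8L'(f,0)-28\zeta'(-2),\qquad f=\eta^4(2\tau)\eta^4(4\tau).
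\end{equation}
In more variables, Lal\'in \cite{Lalin} and Nair \cite{Nair} found infinite families that give Dirichlet $L$-values. Brunault and Wang recently proved the conjectures of Rodriguez Villegas on two linear forms, which involve cusp forms of weights $3$ and $4$ (see \cite{Zhou}). We know of no published analogue of \eqref{E:PRS} for a Calabi-Yau variety of dimension greater than three. Here we give one in every dimension.

Let $E$ be the elliptic curve $w^2=x^3+Ax^2+x$, and let $P_i$ be a point of $E$ with abscissa $x_i$. Semaev's summation polynomials \cite{Semaev} are given by $S_1=1$ and
\begin{equation}\label{E:S}
S_{N+1}(x_1,\ldots,x_N,y)=S_N(x_1,\ldots,x_N)^2\prod\bigl(y-x(P_1\pm P_2\pm\cdots\pm P_N)\bigr),
\end{equation}
where the product runs over all $2^{N-1}$ choices of signs. For $n\ge1$ we sort the roots of $S_{n+2}(x_0,\ldots,x_n,y)$ into two halves and multiply each half together:
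\begin{align*}
y_\pm&:=\prod_{\substack{\epsilon\in\{\pm1\}^n\\ \epsilon_1\cdots\epsilon_n=\pm1}}x(P_0+\epsilon_1P_1+\cdots+\epsilon_nP_n),\\
C_n&:=S_{n+1}(x_0,\ldots,x_n)^2\,(y-y_+)(y-y_-).
\end{align*}
We will see that $C_n\in\Z[A,x_0,\ldots,x_n,y]$. We regard $A$ and $x_0$ as parameters, so that $C_n$ is a polynomial in the $n+1$ variables $x_1,\ldots,x_n,y$.

To state the main result, define rational numbers $\gamma_{n,\nu}$ and theta series $\phi_k$ by
\[
\frac{(\arcsin z)^\nu}{1-z^2}=\sum_{n\ge\nu}\gamma_{n,\nu}z^n,\qquad
\phi_k=\sum_{\substack{b,m\in\Z\\ b\equiv1\ (4)}}(b+2mi)^{k-1}q^{b^2+4m^2}.
\]
For $k\ge2$ the series $\phi_k$ is a CM cusp form of weight $k$. It is a newform of level $64$ if $k$ is even, and of level $16$ if $k\equiv3\pmod4$. If $k\equiv1\pmod4$, it consists of the odd-indexed terms of a newform of level $4$. Finally, $L(\phi_1,s)=(1-2^{-s})\zeta(s)L(\chi,s)$, where $\chi=\chi_{-4}$.

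\begin{theorem}\label{T:main}
Let $n\ge1$ and $A=6$. Take $x_0=0$ if $n$ is even and $x_0=1$ if $n$ is odd. Then $C_n$ has integer coefficients, its zero locus is birational to a smooth Calabi-Yau $n$-fold, and
\[
\m(C_n)=2^{n+1}\sum_{\nu=1}^n\gamma_{n,\nu}\Bigl(\frac2\pi\Bigr)^{\nu+1}\sum_{a=0}^{\nu}L\bigl(\phi_{|\nu-2a|+1},\,\max(a,\nu-a)+1\bigr).
\]
\end{theorem}

Each term is a rational multiple of some $\pi^{-k-2j}L(\phi_k,k+j)$, and hence of $L'(\phi_k,-j)$ by the functional equation. Since $\gamma_{n,n}=1$, the value $L'(\phi_{n+1},0)$ always occurs. The first three cases read
\begin{align*}
\m(C_1)&=\frac{32}{\pi^2}L(\phi_2,2),\qquad
\m(C_2)=\frac{128}{\pi^3}L(\phi_3,3)+\frac{8}{\pi}L(\chi,2),\\
\m(C_3)&=\frac{512}{\pi^4}\bigl(L(\phi_4,4)+L(\phi_2,3)\bigr)+\frac{448}{3\pi^2}L(\phi_2,2).
\end{align*}

In Section~\ref{S:measure} we evaluate $\m(C_n)$ for all real $A>2$ and all \emph{admissible} $x_0\in\C$. For even $n$ this means that $|x_0|<1$. For odd $n$ it means that $x_0\neq0$ and $x_0+x_0^{-1}\notin(-\infty,-A]$. All these polynomials define Calabi-Yau $n$-folds, and they account for every CM newform at every non-critical integer. To make this precise, let $\lambda$ be the modular lambda function. We say that a Hecke character $\psi$ has weight $k\ge 1$ if $\psi((\alpha))=\alpha^{k-1}$ for all $\alpha\equiv1$ modulo its conductor.

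\begin{theorem}\label{T:CM}
Let $K$ be an imaginary quadratic field, let $s>0$ satisfy $is\in K$, and put $A=4/\lambda(is)-2$. For each $N\ge1$, the following two sets span the same $\overline\Q$-vector space modulo the span of the logarithms of positive algebraic numbers:
\begin{enumerate}
\item the measures $\m(C_n)$, where $1\le n\le N$ and $x_0$ is an admissible abscissa of a torsion point of $E$;
\item the values $\pi^{-k-2j}L(\psi,k+j)$, where $\psi$ is a Hecke character of $K$ of weight $k$, $j\ge0$, and $2\le k+2j\le N+1$.
\end{enumerate}
\end{theorem}

The use of complex multiplication is to be expected in large dimensions: Roberts \cite{Roberts} conjectures that every newform of weight at least $52$ with rational coefficients has CM. In dimension five, however, there is a non-CM formula of the same shape as \eqref{E:PRS}. Let
\[
\Phi(x,y,z)=(2+x+x^{-1})(2+z+z^{-1})+(2+y+y^{-1})(2-z-z^{-1}).
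\]

\begin{theorem}\label{T:five}
Let $g=\eta^{12}(2\tau)$ be the newform in $S_6(\Gamma_0(4))$. Then
\[
\m\bigl(\Phi(x_1,x_2,x_3)\Phi(x_4,x_5,x_6)-256\bigr)=\frac{64}{3}L'(g,0)+248\zeta'(-4)-\frac{56}{3}\zeta'(-2).
\]
\end{theorem}

The Newton polytope here is a product of two reflexive prisms. So this polynomial, like $R_{16}$, defines a singular anticanonical hypersurface in a toric Fano variety.

The construction of $C_n$ is modelled on Beilinson's Eisenstein symbol \cite{Beilinson}. Deninger \cite{De89} related the regulator of that symbol on powers of CM curves to Hecke $L$-values, and Doran and Kerr \cite{DK} connected it with toric hypersurfaces of low dimension. Our contribution is a choice of coordinates in which the Mahler measure can be computed exactly for all $n$. The proofs use no $K$-theory. Theorem~\ref{T:five} rests on the change of variables of Rogers and Zudilin \cite{RZ}, as does \eqref{E:PRS}.

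Apart from classical facts on theta functions \cite{WW}, we will need the following result of Cynk and Hulek \cite[\S2]{CH}.

\begin{theorem}\label{T:CH}
Let $E$ be a complex elliptic curve, and let the group $G=\{\epsilon\in\{\pm1\}^n:\epsilon_1\cdots\epsilon_n=1\}$ act on $E^n$ by sign changes. Then $E^n/G$ has a smooth model that is a Calabi-Yau manifold.
\end{theorem}

\section{A formula for $\m(C_n)$}\label{S:measure}

\begin{lemma}\label{L:integral}
We have $C_n\in\Z[A,x_0,\ldots,x_n,y]$.
\end{lemma}
\begin{proof}
The addition law on $E$ gives
\[
S_3(x_1,x_2,y)=(x_1x_2+x_1y+x_2y-1)^2-4x_1x_2y\,(x_1+x_2+y+A).
\]
For $N\ge3$, equation \eqref{E:S} shows that $S_{N+1}$ is the resultant in $t$ of $S_N(x_1,\ldots,x_{N-1},t)$ and $S_3(t,x_N,y)$. Hence every $S_N$ has coefficients in $\Z[A]$.

Let $R=\Z[A,x_0,\ldots,x_n]$. The leading coefficient of a polynomial over $R$, multiplied by any subfamily of its roots, is integral over $R$. Applied to $S_{n+2}$, this shows that the coefficients of $C_n$, as a polynomial in $y$, are integral over $R$. They lie in the fraction field of $R$, because changing the sign of any $P_i$ preserves the set $\{y_+,y_-\}$. Since $R$ is integrally closed, they lie in $R$.
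\end{proof}

Fix $s>0$. Let $\theta_1(u)$ and $\theta_4(u)$ be the Jacobi theta functions with argument $\pi u$ and nome $e^{-2\pi s}$, and put
\[
X(u)=-\frac{\theta_4(u)^2}{\theta_1(u)^2},\qquad
\ell(u)=\log\left|\frac{\theta_1(u)}{\theta_4(0)}\right|-\frac{\pi(\Im u)^2}{2s}.
\]
Both functions are even and periodic modulo $\Z+2is\Z$, and $\ell(\bar u)=\ell(u)$. At $u=0$, $\frac12$, $\frac12+is$, $is$ the function $X$ takes the values $\infty$, $-1/r$, $-r$, $0$, where $r\in(0,1)$ is the Jacobi modulus. Thus $X$ is the abscissa on $E\cong\C/(\Z+2is\Z)$ for $A=r+1/r$. Landen's transformation gives $A=4/\lambda(is)-2$, and every $A>2$ arises in this way.

The half-period relation between $\theta_1$ and $\theta_4$, the product for $\theta_4$, and the addition formula $\theta_4(0)^2\theta_1(u+v)\theta_1(u-v)=\theta_1(u)^2\theta_4(v)^2-\theta_4(u)^2\theta_1(v)^2$ give, in turn,
\begin{gather}
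\log|X(u)|=2\ell(u+is)-2\ell(u),\label{E:logX}\\
\ell(u+is)=\sum_{m\ge1}\frac{1-\Re\cos2\pi mu}{m\sinh2\pi ms}-\frac{\pi(\Im u)^2}{2s}\qquad(|\Im u|<s),\label{E:fourier}\\
\log|X(u)-X(v)|=\ell(u+v)+\ell(u-v)-2\ell(u)-2\ell(v).\label{E:add}
\end{gather}
Induction on \eqref{E:S}, using \eqref{E:add}, yields
\begin{equation}\label{E:logS}
\log|S_N(X(u_1),\ldots,X(u_N))|=\sum\ell(u_1\pm u_2\pm\cdots\pm u_N)-2^{N-1}\sum_{i=1}^N\ell(u_i).
\end{equation}

The next lemma is the reason for our choice of model for $E$: the unit circle lifts to two straight lines.

\begin{lemma}\label{L:circle}
We have $|X(u)|>1$ for $|\Im u|<s/2$, and $|X(u)|<1$ for $|\Im u-s|<s/2$. The map $\xi\mapsto X(\xi+is/2)$ is a bijection from $\mathbb{R}/\Z$ to the unit circle. If $\mu$ is the pullback of the Haar probability measure under this map, then
\begin{equation}\label{E:mu}
\int e^{2\pi im\xi}\,\d\mu(\xi)=\sech\pi ms\quad(m\in\Z),\qquad
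\int\ell(\xi+is/2)\,\d\mu(\xi)=-\frac{\pi s}{8}.
\end{equation}
\end{lemma}
\begin{proof}
If $\Im u=s/2$, then $\ell(u+is)=\ell(\bar u)=\ell(u)$. So $|X|=1$ on the two circles $\Im u=\pm s/2$. The function $X$ has no zero in the first annulus and no pole in the second, and the maximum principle gives the inequalities. It has degree two and is unramified on both circles, so each of them covers the unit circle once.

On the annulus $|\Im u|<s/2$, the even function $\cos2\pi mu$ is a holomorphic function of $1/X(u)$. This function is continuous on the closed unit disc and equals $1$ at its center. Hence $\int\cos 2\pi m(\xi+is/2)\,\d\mu=1$. Real and imaginary parts give the first formula in \eqref{E:mu}. The second follows by integrating \eqref{E:fourier} with $u=\xi-is/2$.
\end{proof}

The circles $\Im u=0$ and $\Im u=s$ are the preimages of $[-\infty,-1/r]$ and $[-r,0]$. Therefore the admissible parameters are exactly the numbers $x_0=X(u_0)$ with
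\begin{equation}\label{E:u0}
u_0=\begin{cases}v+is,&n\text{ even},\\ v+is/2,&n\text{ odd},\end{cases}
\qquad v=\xi+\frac{i\beta s}{2},\quad \xi\in\mathbb{R},\quad -1<\beta<1.
\end{equation}

\begin{lemma}\label{L:CY}
Let $A>2$ and let $x_0$ be admissible. Then $C_n$ is irreducible over $\C$, its zero locus is birational to $E^n/G$, and
\[
\m(C_n)=\m\bigl(S_{n+2}(x_0,x_1,\ldots,x_n,y)\bigr),
\]
where $x_0$ is held fixed on both sides.
\end{lemma}
\begin{proof}
On the torus write $x_i=X(u_i)$ with $\Im u_i=s/2$, for $1\le i\le n$. The imaginary part of $u_0+\sum\epsilon_iu_i$ is $\beta s/2+ks$ for an integer $k$, whose parity changes whenever one sign $\epsilon_i$ changes. By Lemma~\ref{L:circle}, one of $y_\pm$ is the product of all roots of $S_{n+2}$ outside the unit circle, and the other is the product of all roots inside it. As $C_n$ and $S_{n+2}$ have the same leading coefficient in $y$, Jensen's formula shows that their measures agree.

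In particular $y_+\ne y_-$. These two functions on $E^n$ are fixed by $G$ and exchanged by a single sign change. So each of them generates the quadratic extension $\C(E^n)^G$ of $\C(x_1,\ldots,x_n)$.

It remains to exclude a factor of $C_n$ that does not involve $y$. Along a prime divisor of $(E\setminus\{O\})^n$, the least order of a coefficient of $C_n$ is
\[
2\ord S_{n+1}+\min(0,\ord y_+)+\min(0,\ord y_-).
\]
By \eqref{E:logS}, the first term is the sum of the pole orders of the functions $x(P_0+\sum\epsilon_iP_i)$. The total is therefore zero, unless one of $y_\pm$ has both a factor with a pole and a factor with a zero along the divisor. Two such factors must have opposite sign vectors. Then $n$ is even and $2P_0=(0,0)$, so $x_0=\pm1$. This is not admissible.
\end{proof}

For an odd smooth function $h$ of exponential decay, put
\[
T_\xi[h]=\sum_{m\in\Z}\frac{h(\pi ms)}{m}\cos2\pi m\xi,
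\]
where the term $m=0$ means $\pi s\,h'(0)$. We also write
\[
h_{j,\beta}(t)=\frac{\sinh t\,\cosh\beta t}{\cosh^{j+1}t}.
\]

\begin{theorem}\label{T:family}
Let $A=4/\lambda(is)-2$, and let $x_0=X(u_0)$ be as in \eqref{E:u0}. Then
\[
2^{1-n}\m(C_n)=\sum_{\substack{1\le j\le n\\ j\equiv n\ (2)}}T_\xi[h_{j,\beta}]+\begin{cases}0,&n\text{ even},\\ \log|x_0|,&n\text{ odd}.\end{cases}
\]
\end{theorem}
\begin{proof}
For $N\ge0$ let $\Xi_N$ be a sum of $N$ independent random variables with law $\mu$, and set
\[
W_N=\tfrac12\,\E\bigl[\ell(v+\Xi_N+is/2)+\ell(v+\Xi_N-is/2)\bigr]+\frac{N\pi s}{8}.
\]
We integrate \eqref{E:logS} for $S_{n+2}$ over $u_i=\xi_i+is/2$, $1\le i\le n+1$. The measure $\mu$ is symmetric by \eqref{E:mu}, so $\sum\epsilon_i\xi_i$ has the law of $\Xi_{n+1}$ for each choice of signs. Modulo $2is$, the point $u_0+\sum\epsilon_iu_i$ equals $v+\sum\epsilon_i\xi_i\pm is/2$, and each of the two cases occurs for half of the choices. Thus Lemma~\ref{L:CY} and \eqref{E:mu} give
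\begin{equation}\label{E:W}
\m(C_n)=\m(S_{n+2})=2^{n+1}\bigl(W_{n+1}-\ell(u_0)\bigr).
\end{equation}
By \eqref{E:fourier} and \eqref{E:mu},
\[
W_N=c+\frac{N\pi s}{8}-\frac12\sum_{m\ge1}\frac{\cos2\pi m\xi\,\cosh\beta\pi ms}{m\sinh\pi ms}\sech^N\pi ms,
\]
where $c$ does not depend on $N$. It follows that
\[
W_{j+1}-W_{j-1}=\tfrac14T_\xi[h_{j,\beta}]\qquad(j\ge1).
\]
Only the initial values remain. The second equality in \eqref{E:W} also holds for $n=0$. In the even case it gives $2(W_1-\ell(u_0))=\m(y-x_0)=0$, because $|x_0|<1$. In the odd case \eqref{E:logX} gives
\[
W_0-\ell(u_0)=\tfrac12\bigl(\ell(u_0-is)-\ell(u_0)\bigr)=\tfrac14\log|x_0|.
\]
Summing the differences and inserting the result in \eqref{E:W} proves the theorem.
\end{proof}

\section{Lattice sums and proof of the main theorem}\label{S:lattice}

We now turn the series $T_\xi[h]$ into lattice sums by expanding $h$ in partial fractions. In this section $b$ runs over all odd integers, and $t_b=\pi ib/2$. For $n\ge0$ let $\cH_n$ be the $\overline\Q$-vector space of odd meromorphic functions on $\C$ such that:
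\begin{itemize}
\item they have a nonzero period in $\pi i\Z$ and tend uniformly to $0$ as $\Re t\to\pm\infty$;
\item their poles lie among the $t_b$ and have order at most $n+1$;
\item their principal parts have algebraic coefficients.
\end{itemize}
By Liouville's theorem, such a function is determined by its principal parts. Its coefficient of $(t-t_b)^{-\nu-1}$ is a periodic function of $b$ of parity $(-1)^\nu$. Conversely, if $\nu\ge1$ and $\delta$ is a periodic $\overline\Q$-valued function of this parity, then
\[
G_{\nu,\delta}(t)=(-i)^\nu\sum_b\frac{\delta(b)}{(t-t_b)^{\nu+1}}
\]
belongs to $\cH_\nu$.

\begin{lemma}\label{L:lattice}
Write $\omega=b+2ims$. For $\nu\ge1$ we have the absolutely convergent expansion
\[
T_\xi[G_{\nu,\delta}]=2s\Bigl(\frac2\pi\Bigr)^{\nu+1}\sum_{a=0}^\nu\ \sum_{b,m}\frac{\delta(b)\cos2\pi m\xi}{\omega^{a+1}\,\bar\omega^{\nu-a+1}}.
\]
\end{lemma}
\begin{proof}
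We have $\pi ms-t_b=-\pi i\omega/2$, and the substitution $b\mapsto-b$ sends $\omega$ to $-\bar\omega$. Hence
\[
G_{\nu,\delta}(\pi ms)=\frac i2\Bigl(\frac2\pi\Bigr)^{\nu+1}\sum_b\delta(b)\bigl(\omega^{-\nu-1}-\bar\omega^{-\nu-1}\bigr).
\]
The last bracket equals $-4ims\sum_{a=0}^\nu\omega^{-a-1}\bar\omega^{a-\nu-1}$. This holds for all real $m$, so we may divide by $m$ and obtain the term $m=0$ by continuity. The double sum converges absolutely because $\nu+2\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first two assertions follow from Lemmas~\ref{L:integral} and~\ref{L:CY} and Theorem~\ref{T:CH}. Since $\lambda(i)=1/2$, $X(is)=0$ and $X(is/2)=1$, our parameters correspond to $s=1$ and $v=0$. Theorem~\ref{T:family} gives $\m(C_n)=2^{n-1}T_0[h]$ with
\[
h(t)=\sum_{\substack{1\le j\le n\\ j\equiv n\ (2)}}h_{j,0}(t)=\frac{\sech^et-\sech^{n+1}t}{\sinh t},
\]
where $e=1$ for even $n$ and $e=0$ for odd $n$. Near $t_b$ we use the coordinate $z=\cosh t$, in which
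\[
t-t_b=-i\chi(b)\arcsin z,\qquad h(t)\,\d t=\frac{z^{-n-1}-z^{-e}}{1-z^2}\,\d z.
\]
The residue of $(t-t_b)^\nu h(t)\,\d t$ is therefore $0$ for $\nu=0$, and $(-i\chi(b))^\nu\gamma_{n,\nu}$ for $1\le\nu\le n$. Thus
\[
h=\sum_{\nu=1}^n\gamma_{n,\nu}\,G_{\nu,\chi^\nu}.
\]
Now apply Lemma~\ref{L:lattice}. The map $\omega\mapsto\alpha=\chi(b)\omega$ is two-to-one onto the set of Gaussian integers in the definition of $\phi_k$. For $a\le\nu/2$ we get
\[
\sum_{b,m}\frac{\chi(b)^\nu}{\omega^{a+1}\bar\omega^{\nu-a+1}}=2\sum_\alpha\frac{\alpha^{\nu-2a}}{(\alpha\bar\alpha)^{\nu-a+1}}=2L(\phi_{\nu-2a+1},\nu-a+1).
\]
The substitution $m\mapsto-m$ shows that $a$ and $\nu-a$ give the same sum, and the formula follows.
\end{proof}

For Theorem~\ref{T:CM} we need to know that the functions $h_{j,\beta}$ produce all principal parts of order at least two.

\begin{lemma}\label{L:span}
The space $\cH_N/\cH_0$ is spanned by the $G_{\nu,\delta}$ with $1\le\nu\le N$. It is also spanned by the $h_{j,\beta}$ with $1\le j\le N$ and $\beta\in\Q\cap[0,1)$. The space $\cH_0$ is spanned by the functions $\sinh\beta t/\cosh t$ with $\beta\in\Q\cap(0,1)$, and
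\begin{equation}\label{E:unit}
T_\xi\Bigl[\frac{\sinh\beta t}{\cosh t}\Bigr]=-\log\bigl|X\bigl(\xi+i(1+\beta)s/2\bigr)\bigr|.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows by subtracting principal parts. By finite Fourier analysis, the even periodic functions of the odd integer $b$ are spanned by the functions $\cos(\pi\beta b/2)$ with $\beta\in\Q\cap[0,1)$. The coefficient of $(t-t_b)^{-j-1}$ in $h_{j,\beta}$ is $(-i\chi(b))^j\cos(\pi\beta b/2)$. The second claim follows by induction on the order of the poles.

The residue of $\sinh\beta t/\cosh t$ at $t_b$ is $\cos(\pi(1-\beta)b/2)$. After subtracting a combination of these functions from $h\in\cH_0$, we may assume that all residues of $h$ equal one constant $c$. Then $h-c\tanh t$ is entire, bounded and odd, so it vanishes. Letting $t\to\infty$ gives $c=0$.

Finally, \eqref{E:unit} follows from \eqref{E:logX}, \eqref{E:fourier} and the identity
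\[
\frac{\cosh(1+\beta)t-\cosh(1-\beta)t}{\sinh2t}=\frac{\sinh\beta t}{\cosh t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CM}]
The number $A$ is algebraic by the theory of complex multiplication, and so are the abscissas of the torsion points of $E$. In \eqref{E:u0} these points correspond to rational $\xi$ and $\beta$. We work modulo logarithms, and we let $V$ be the span of the numbers $T_\xi[h]$ with $\xi\in\Q$ and $h\in\cH_N$. By \eqref{E:unit}, the subspace $\cH_0$ contributes nothing. The formulas of Theorem~\ref{T:family} form a triangular system, so Lemma~\ref{L:span} shows that $V$ is the span of the set (1).

Let $\Omega=\{b+2ims: b \text{ odd},\ m\in\Z\}\subset K$. For a function $\varphi:\Omega\to\overline\Q$ that is periodic in $b$ and $m$, put
\[
Z_{\nu,a}(\varphi)=\pi^{-\nu-1}\sum_{\omega\in\Omega}\frac{\varphi(\omega)}{\omega^{a+1}\bar\omega^{\nu-a+1}}\qquad(1\le\nu\le N,\ 0\le a\le\nu).
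\]
By Lemmas~\ref{L:lattice} and~\ref{L:span}, the space $V$ is spanned by the sums $\sum_aZ_{\nu,a}(\varphi)$, where $\varphi$ is even in $m$ and has parity $(-1)^\nu$ in $b$. The kernel $\sum_a\omega^{-a-1}\bar\omega^{a-\nu-1}$ has the same symmetries, so we may drop these conditions on $\varphi$.

Next we separate the values of $a$. Take $\alpha=1+2iMs$, where $M$ is a positive integer with $Ms^2\in\Z$. Then $\alpha\Omega\subset\Omega$, and for large $M$ the quotient $\alpha/\bar\alpha$ is not a root of unity. For $l\ge0$, replace $\varphi(\omega)$ by $\varphi(\omega/\alpha^l)$, extended by zero outside $\alpha^l\Omega$. This multiplies $Z_{\nu,a}(\varphi)$ by $(\alpha^{-a-1}\bar\alpha^{a-\nu-1})^l$. The $\nu+1$ numbers in parentheses are distinct, so a Vandermonde determinant shows that $V$ is spanned by the individual $Z_{\nu,a}(\varphi)$. By conjugating $\omega$ we may take $a=j\le\nu/2$. With $k=\nu-2j+1$, these numbers are
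\begin{equation}\label{E:partial}
\pi^{-k-2j}\sum_{\omega\in\Omega}\varphi(\omega)\frac{\omega^{k-1}}{(\omega\bar\omega)^{k+j}}.
\end{equation}

The sum in \eqref{E:partial} splits into sums over cosets of an ideal of $K$. Each of these is zero or an algebraic multiple of a Hecke series restricted to one ray class. By orthogonality of ray class characters, \eqref{E:partial} lies in the span of the set (2).

Conversely, given $\psi$, choose an integral ideal $\mathfrak m\subset2\Z+2is\Z$ divisible by its conductor. Removing the Euler factors at $\mathfrak m$ multiplies $L(\psi,k+j)$ by a nonzero algebraic number. What remains is an algebraic combination of the sums of $\omega^{k-1}(\omega\bar\omega)^{-k-j}$ over the sets $\mathfrak c\cap(1+\mathfrak m)$, where $\mathfrak c$ runs over integral representatives of the ray classes. These sets are periodic subsets of $\Omega$. Hence the set (2) lies in $V$.
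\end{proof}

\section{A formula for $L(g,6)$}\label{S:five}

In this section $F(t)={}_2F_1(\frac12,\frac12;1;t)$, and $\vartheta_2,\vartheta_3,\vartheta_4$ are the theta constants. Unless indicated otherwise, their nome is $p=e^{-\pi s}$. For $\lambda=\lambda(is)=\vartheta_2^4/\vartheta_3^4$ we use the classical formulas
\begin{gather*}
F(\lambda)=\vartheta_3^2,\qquad F(1-\lambda)=s\vartheta_3^2,\qquad\frac{\d\lambda}{\d s}=-\pi\lambda\vartheta_4^4,\\
\vartheta_3^4\vartheta_4^4=\vartheta_4(p^2)^8,\qquad\vartheta_4^8=1+16\sum_{l,m\ge1}(-1)^ll^3p^{lm}.
\end{gather*}
Together with $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ and the inversion formula, they give
\begin{equation}\label{E:Theta}
\Theta(s):=\vartheta_2^4\vartheta_4^4=16\sum_{\substack{a,b\ge1\\ b\text{ odd}}}(-1)^{a-1}a^3p^{ab},\qquad\Theta(s)=s^{-4}\Theta(1/s).
\end{equation}
We write $\zeta^*(w)=(1-2^{1-w})\zeta(w)$, and we let $J$ be the Mahler measure in Theorem~\ref{T:five}.

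\begin{lemma}\label{L:J}
We have $J=42\zeta(3)/\pi^2+I$, where
\[
I=-16\int_0^\infty s\,\Theta(s)\sum_{l,m\ge1}\frac{(-1)^ll^2}{m}e^{-2\pi lms}\,\d s.
\]
\end{lemma}
\begin{proof}
On the torus $\Phi=16\Lambda$, where $\Lambda=\cos^2\alpha\cos^2\gamma+\cos^2\beta\sin^2\gamma$ and the angles are independent and uniform on $[-\pi/2,\pi/2]$. Averaging first over $\gamma$, we find
\begin{equation}\label{E:stieltjes}
\E\frac1{1-t\Lambda}=\E\frac{1}{\sqrt{(1-t\cos^2\alpha)(1-t\cos^2\beta)}}=F(t)^2.
\end{equation}
For $0<\lambda<1$ we have $F(1/\lambda\pm i0)=\sqrt\lambda\,(F(\lambda)\pm iF(1-\lambda))$. By Stieltjes inversion, $\Lambda$ has density $\frac2\pi F(\lambda)F(1-\lambda)$ on $(0,1)$. In the variable $s$ this measure is $2s\,\Theta(s)\,\d s$.

By \eqref{E:stieltjes}, the derivative of $\E\log(1-\lambda\Lambda)-\log\lambda$ with respect to $s$ is $\pi\vartheta_3^4\vartheta_4^4$. Since $\lambda\sim16p$ as $s\to\infty$, integration gives
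\[
\log256+\E\log(1-\lambda\Lambda)=\log16\lambda+\pi s-8\sum_{l,m\ge1}\frac{(-1)^ll^2}{m}p^{2lm}.
\]
The number $J$ is the integral of this expression against $2s\,\Theta(s)\,\d s$. The last term contributes $I$. The Mellin transform of $\Theta$ is entire, and by \eqref{E:Theta} the middle term contributes
\[
2\pi\int_0^\infty s^2\Theta(s)\,\d s=\frac{64}{\pi^2}\,\zeta^*(0)\cdot\frac78\zeta(3)=\frac{28\zeta(3)}{\pi^2}.
\]
The first term contributes
\[
\E\log16\Lambda=2\,\E\log(2\cos\alpha+2\cos\beta)=4\,\E\log\Bigl(2\cos\frac{\alpha+\beta}2\Bigr).
\]
Expanding the last logarithm in its Fourier series, we obtain
\[
4\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\Bigl(\frac{2\sin(k\pi/2)}{k\pi}\Bigr)^2=\frac{14\zeta(3)}{\pi^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:I}
We have $I=\frac{64}3L'(g,0)+248\zeta'(-4)+\frac{448}3\zeta'(-2)$.
\end{lemma}
\begin{proof}
Replacing $\Theta(s)$ by $s^{-4}\Theta(1/s)$ gives the absolutely convergent expression
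\[
I=256\sum_{\substack{a,b,l,m\ge1\\ b\text{ odd}}}(-1)^{a+l}\frac{a^3l^2}{m}\int_0^\infty e^{-2\pi lms-\pi ab/s}\,\frac{\d s}{s^3}.
\]
Following \cite{RZ}, we substitute $s=av/m$ in each term. With $q=e^{-2\pi v}$, this gives
\begin{equation}\label{E:swap}
I=256\int_0^\infty\sum_{a,l\ge1}(-1)^{a+l}al^2q^{al}\sum_{\substack{b,m\ge1\\ b\text{ odd}}}m\,e^{-\pi bm/v}\,\frac{\d v}{v^3}.
\end{equation}
Put $D=q\,\d/\d q$ and $E_2(q)=1-24\sum_{l,m\ge1}l\,q^{lm}$, and let
\[
P=E_2(q^2),\qquad Y=\vartheta_4(q)^4,\qquad U=\vartheta_2(q)^4+\vartheta_3(q)^4=2P-E_2(q).
\]
Jacobi's formula $Y=1-8\sum(-1)^{a+l}l\,q^{al}$ shows that the first sum in \eqref{E:swap} is $-DY/8$. By the transformation law of $E_2$, the second sum is
\[
\frac{E_2(e^{-2\pi/v})-E_2(e^{-\pi/v})}{24}=\frac{v^2}{24}\Bigl(2P+U-\frac6{\pi v}\Bigr).
\]
Thus $I=-\frac43M(0)$, where
\[
M(w)=\int_0^\infty DY\cdot\Bigl(2P+U-\frac6{\pi v}\Bigr)v^{w-1}\,\d v.
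\]
The integrand decays exponentially at both ends, so $M$ is entire.

The differential equations of the theta constants take the form
\begin{gather*}
DY=\tfrac13Y(P-U),\qquad DU=\tfrac13PU+\tfrac16U^2-\tfrac12Y^2,\\
DP=\tfrac16P^2-\tfrac1{24}U^2-\tfrac18Y^2.
\end{gather*}
From them we obtain
\begin{align*}
D^2Y&=Y\bigl(\tfrac16P^2-\tfrac13PU+\tfrac1{24}U^2+\tfrac18Y^2\bigr),\\
D(YU)&=Y\bigl(\tfrac23PU-\tfrac16U^2-\tfrac12Y^2\bigr).
\end{align*}
Moreover $Y(U^2-Y^2)=4(\vartheta_2\vartheta_3\vartheta_4)(q)^4=64g$. These three identities imply
\[
DY\cdot(2P+U)=4D^2Y+\tfrac32D(YU)-16g.
\]
Integrating termwise for large $\Re w$, we conclude that
\[
M(w)=\frac{\Gamma(w)}{(2\pi)^w}\Bigl(\Bigl(4-\frac{12}{w-1}\Bigr)L(Y,w-2)+\frac32L(YU,w-1)-16L(g,w)\Bigr).
\]
From Jacobi's formula and $YU=2\vartheta_4(q^2)^8-\vartheta_4(q)^8$ we read off
\[
L(Y,w)=-8\zeta^*(w)\zeta^*(w-1),\qquad L(YU,w)=16\zeta^*(w)\zeta^*(w-3).
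\]
Hence $L(Y,-2)=L(YU,-1)=0$, while $L'(Y,-2)=-7\zeta'(-2)$ and $L'(YU,-1)=-124\zeta'(-4)$. Since also $L(g,0)=0$, analytic continuation gives
\[
M(0)=-112\zeta'(-2)-186\zeta'(-4)-16L'(g,0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
Combine Lemmas~\ref{L:J} and~\ref{L:I}, and use $\zeta(3)/\pi^2=-4\zeta'(-2)$.
\end{proof}

In terms of values at positive integers, Theorem~\ref{T:five} and \eqref{E:stieltjes} say that
\[
8\log2-\sum_{n\ge1}\frac{u_n^2}{n\,256^n}=\frac{2560}{\pi^6}L(g,6)+\frac{186\,\zeta(5)}{\pi^4}+\frac{14\,\zeta(3)}{3\pi^2},
\]
where $u_n=\sum_k\binom{2k}{k}^2\binom{2n-2k}{n-k}^2$. Both sides are approximately $5.1746$.

\section{Concluding remarks}

The middle cohomology of $E^n/G$ contains $H^1(E)^{\otimes n}$. In Theorem~\ref{T:main}, the terms with $\nu=n$ correspond to the splitting of this motive into Hecke characters. Theorem~\ref{T:family} and Lemma~\ref{L:lattice} do not require complex multiplication. For any integer $A>2$ and the same choice of $x_0$, they express $\m(C_n)$ through Eisenstein-Kronecker series of $E$. Beilinson's conjectures predict that such series enter determinant formulas for the values $L(\operatorname{Sym}^\nu E,\nu+1)$. We have not proved these formulas for curves without CM.

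We have also not settled the question in \cite{PRS} on $\m(R_{16\sqrt{-1}})$. The $L$-function proposed there has degree four and a double zero at $s=0$. One should therefore expect the Mahler measure to supply only one entry of a $2\times2$ regulator determinant. This may explain why no linear relation was found.

\end{document}
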